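\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\logeps}{\lvert\log\epsilon\rvert}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Metastable maps and weighted variation]{Lyapunov exponents for transfer
operator cocycles of metastable maps: a weighted variation approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Gonz\'alez-Tokman and Quas
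on random paired tent maps with leakage of size $\ep$. The theorem says that the
first two Lyapunov exponents of the transfer operator cocycle are simple, that
they match those of a two-state Markov chain up to $O(\ep^2\logeps)$, and that
all others are at most $-\log 2+O(\log\log\frac1\ep/\log\frac1\ep)$. We weight
the variation of a density by the $\gamma$th power of the distance to
$\{-1,0,1\}$. The same one-step estimates then give the second exponent when
$\gamma$ is near $1$, and bound the rest of the spectrum when $\gamma$ is
near~$0$.
\end{abstract}

\maketitle

\section{Introduction}

In a metastable system, the phase space splits into regions which mix quickly
inside and exchange mass slowly. One expects the long-term behaviour to be
governed by a Markov chain with one state for each region. For a single
expanding map, the slow exchange shows up as an eigenvalue of the transfer
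operator close to $1$. This eigenvalue was estimated by Keller and Liverani
\cite{KL}; see \cite{GTHW,DW} for invariant densities and diffusion
coefficients.

When the map changes randomly in time, Lyapunov exponents take over the role of
eigenvalues \cite{FLQ}. Horan \cite{Horan} introduced random \emph{paired tent
maps} as a test case. Using cones, he showed that leakage of size $\ep$ forces
the second exponent to be at most $-c\ep$, for some $c>0$. Gonz\'alez-Tokman
and Quas \cite{GTQ} then determined this exponent up to $O(\ep^2\logeps)$,
proved that it is simple, and placed the remaining spectrum below
$-\log 2+o(1)$. More recently, Gonz\'alez-Tokman and Peters \cite{GTP}
identified the limits of the first two Oseledets spaces for a wider class of
maps, and Zaidan \cite{Zaidan} proved a multiplicative ergodic theorem for
jointly measurable random Lasota--Yorke maps on BV.

The only proof of the theorem of \cite{GTQ} known to us is the original one. It
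holds leaked mass in ``quarantine'' for $k\approx\log_2\frac1\ep$ steps, by
means of an auxiliary cocycle on $(k+1)$-tuples of functions and an invariant
set defined by $2k+1$ inequalities. The bound on the third exponent needs a
separate $k$-step decomposition and the construction of a limiting functional.
Here we work with the original operators, one step at a time, and use a cone
defined by one inequality.

The main idea is to measure the jumps of a density according to their location.
Leakage creates a jump within $\ep$ of $0$. At each later step, the height of
this jump is at least halved, while its distance $d$ to $\{-1,0,1\}$ grows by a
factor of at most about $2$. If a jump at distance $d$ is given weight
$\max(d,\ep)^\gamma$, then new jumps cost only $\ep^\gamma$, and old ones
contract by $2^{\gamma-1}$. Taking $\gamma$ near $1$ makes the first number
comparable to $\ep$, which determines the second exponent. Taking $\gamma$ near
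$0$ makes the second number close to $\frac12$, which bounds the third.

Several ingredients come from earlier work. The observation that leaked mass
takes about $\log_2\frac1\ep$ steps to return to a hole is the basis of
\cite{GTQ}, and our weight is a way of exploiting it. Following the mass of the
iterates of the sign function is also taken from \cite{GTQ}. The
branch-by-branch estimate of variation goes back to Lasota and Yorke \cite{LY}.
Norms weighted along critical orbits appear in the theory of unimodal maps, for
instance in \cite{BV}. Cones comparing variation with mass were used in
\cite{Liverani,Buzzi,Horan}. The connectedness argument in \S\ref{s:third} is
the classical shooting method, a simple case of Wa\.zewski's principle
\cite{Wazewski}. No result from these papers is assumed: apart from basic
properties of functions of bounded variation, we use only Birkhoff's ergodic
theorem.

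Stationarity is needed only to evaluate a time average and to show that the
second exponent is almost surely constant. All the lemmas hold for an arbitrary
sequence of paired tent maps with leakage at most $\ep$.

\section{Notation and main results}

Let $J=[-1,1]$, $J^-=(-1,0)$ and $J^+=(0,1)$, and write
$d(x)=\dist(x,\mathbb Z)$. For $0\le a,b\le1$, the \emph{paired tent map}
$T_{a,b}\colon J\to J$ is given by $T_{a,b}(0)=0$ and
\begin{equation}\label{eq:map}
T_{a,b}(x)=\begin{cases}
-1+2(1+b)\,d(x),& -1\le x<0,\\
\phantom{-}1-2(1+a)\,d(x),& \phantom{-}0<x\le1.
\end{cases}
\end{equation}
This is the map of \cite{Horan,GTQ}, with its four affine branches written in
pairs. Note that $T_{a,b}(-\frac12)=b$ and $T_{a,b}(\frac12)=-a$.

Let $m$ be Lebesgue measure, and let $\BV$ be the space of real functions of
bounded variation on $J$, modulo null sets. We use right-continuous
representatives, and write $df$ for the derivative of $f$, a signed measure. As
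in \cite{GTQ}, the norm is
\[
\|f\|_\BV=\max(\var_{0^c}f,\|f\|_1),\qquad
\var_{0^c}f=\int_{J^-\cup J^+}|df|.
\]
It is equivalent to the usual norm. We put $\BV_0=\{f\in\BV:\int f\,dm=0\}$ and
$\sgn=\one_{J^+}-\one_{J^-}$.

Let $\sigma$ be a measure-preserving transformation of a probability space
$(\Omega,\PP)$, and let $a,b\colon\Omega\to[0,1]$ be measurable. For
$0<\ep<1$, let $T_\om=T_{\ep a(\om),\ep b(\om)}$. Its Perron--Frobenius
operator $\LL_\om$ is defined by
$\int_A\LL_\om f\,dm=\int_{T_\om^{-1}A}f\,dm$; it preserves integrals and does
not increase $L^1$ norms. Set
$\LL_\om^{(n)}=\LL_{\sigma^{n-1}\om}\cdots\LL_\om$, and define $T_\om^{(n)}$
likewise. The growth rate of $f$, and the Lyapunov exponents counted with
multiplicity, are defined as in \cite{GTQ}:
\begin{equation}\label{eq:lexp}
\begin{aligned}
\chi_\om(f)&=\limsup_{n\to\infty}\tfrac1n\log\|\LL_\om^{(n)}f\|_\BV,\\
\lambda_k^\ep(\om)&=\sup_{E\subset\BV,\ \dim E=k}\ \,
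\inf_{f\in E\setminus\{0\}}\chi_\om(f).
\end{aligned}
\end{equation}

\begin{thm}[Gonz\'alez-Tokman and Quas]\label{thm:main}
Suppose that $\sigma$ is ergodic, that $\kappa=\int(a+b)\,d\PP$ is positive,
and that $0<\ep\le10^{-3}$. Then, for $\PP$-a.e.\ $\om$,
\begin{align*}
\lambda_1^\ep(\om)&=0,\\
\lambda_2^\ep(\om)&=-\ep\kappa\,\big(1+O(\ep\logeps)\big),\\
\lambda_3^\ep(\om)&\le-\log2+
O\big(\log\log\tfrac1\ep\big/\log\tfrac1\ep\big),
\end{align*}
with absolute implied constants. Moreover, $\lambda_2^\ep$ is a.e.\ constant,
and $\lambda_1^\ep>\lambda_2^\ep>\lambda_3^\ep$ a.e., so the first two
exponents have multiplicity one.
\end{thm}

\begin{rmk}
Since $\kappa\le2$, the second line gives
$\lambda_2^\ep=-\ep\int(a+b)\,d\PP+O(\ep^2\logeps)$, which is the form stated
in \cite[Theorem 2.1]{GTQ}. That theorem is likewise a statement about small
$\ep$. It assumes that $\sigma$ is invertible and that both $a$ and $b$ are
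non-zero; we need only $\kappa>0$. Section~\ref{s:met} relates
\eqref{eq:lexp} to the exponents of multiplicative ergodic theory.
\end{rmk}

\subsection{Connection with two-state Markov chains}
The \emph{holes} $H_\om^\pm=J^\pm\cap T_\om^{-1}J^\mp$ are the sets of points
that change sides. By \eqref{eq:map}, up to endpoints they are intervals
centred at $\pm\frac12$, with lengths
\[
m(H_\om^+)=\frac{\ep a(\om)}{1+\ep a(\om)},\qquad
m(H_\om^-)=\frac{\ep b(\om)}{1+\ep b(\om)}.
\]
Their total length $h(\om)$ satisfies
\begin{equation}\label{eq:h}
h(\om)\le2\ep,\qquad h(\om)=\ep\big(a(\om)+b(\om)\big)\big(1+O(\ep)\big).
\end{equation}
Consider the two-state chain that leaves the state $\pm$ with probability
$m(H_\om^\pm)$. It conserves total mass and multiplies vectors of total mass
zero by $1-h(\om)$. Its exponents are therefore $0$ and
$\int\log(1-h)\,d\PP=-\ep\kappa(1+O(\ep))$. Inequality \eqref{eq:mass} below
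compares one step of $\LL_\om$ with one step of this chain.

\section{Proof of the main theorem}

Fix $0<\ep\le10^{-3}$ and put $\ell=\logeps$, so that $\ell>6.9$ and
$\ep\ell<0.007$. Let $\phi^\pm(f)=\int_{J^\pm}f\,dm$. For $f\in\BV_0$ we write
$\phi(f)=\phi^+(f)=-\phi^-(f)$. Given $0<\gamma<1$, define a weight and a
seminorm by
\[
w(x)=\max(d(x),\ep)^\gamma,\qquad V(f)=\int_{J^-\cup J^+}w\,|df|.
\]
Then $\max(d,\ep)\le w\le1$. Since
$\|f\|_1\le|\phi^+(f)|+|\phi^-(f)|+\var_{0^c}f$, it follows that
\begin{equation}\label{eq:norm}
V(f)\le\|f\|_\BV\le|\phi^+(f)|+|\phi^-(f)|+V(f)/\ep.
\end{equation}

\subsection{Construction of an invariant cone}

\begin{lem}\label{lem:step}
For every $\om\in\Omega$ and $f\in\BV$,
\begin{equation}\label{eq:LY}
V(\LL_\om f)\le(2^{\gamma-1}+4\ep^\gamma)V(f)
+\ep^\gamma\big(|\phi^+(f)|+|\phi^-(f)|\big).
\end{equation}
If $f\in\BV_0$, then also
\begin{equation}\label{eq:mass}
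\big|\phi(\LL_\om f)-(1-h(\om))\phi(f)\big|\le2h(\om)V(f).
\end{equation}
\end{lem}

\begin{proof}
For $\frac13\le x\le\frac23$, integration by parts gives
\[
f(x)-\phi^+(f)=\int_{(0,x]}y\,df(y)-\int_{(x,1)}(1-y)\,df(y).
\]
On their ranges of integration, both integrands are at most $2d(y)\le2w(y)$.
The same computation applies on $J^-$, so
\begin{equation}\label{eq:middle}
|f(x)-\phi^\pm(f)|\le2V(f)\qquad\text{whenever }\tfrac13\le\pm x\le\tfrac23.
\end{equation}

Let $I\subset J^\pm$ be one of the four open intervals of length $\frac12$ on
which $T_\om$ is affine, and let $s\ge2$ be the absolute value of the slope. By
\eqref{eq:map}, for $x\in I$ we have $d(T_\om x)\le|T_\om x\mp1|=s\,d(x)$, and
hence $w(T_\om x)\le s^\gamma w(x)$.

The function $\LL_\om(f\one_I)$ equals $s^{-1}f\circ(T_\om|_I)^{-1}$ on the
interval $T_\om I$ and vanishes elsewhere. One endpoint of $T_\om I$ is $\pm1$,
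which does not contribute to $V$. The other is $T_\om(\pm\frac12)$, which lies
within $\ep$ of $0$ and so has weight $\ep^\gamma$. The jump there has size
$s^{-1}|f_I|$, where $f_I$ is the limit of $f$ at $\pm\frac12$ from within $I$.
Using \eqref{eq:middle} to bound $f_I$, we get
\begin{align*}
V\big(\LL_\om(f\one_I)\big)
&\le s^{-1}\int_I w\circ T_\om\,|df|+s^{-1}\ep^\gamma|f_I|\\
&\le2^{\gamma-1}\int_I w\,|df|
+\tfrac12\ep^\gamma\big(|\phi^\pm(f)|+2V(f)\big).
\end{align*}
Summing over the four intervals proves \eqref{eq:LY}.

For $f\in\BV_0$, the definition of the holes gives
\[
\phi(\LL_\om f)=\phi(f)-\int_{H_\om^+}f\,dm+\int_{H_\om^-}f\,dm.
\]
The holes lie in $\pm[\frac13,\frac23]$, so by \eqref{eq:middle} we have
$|f\mp\phi(f)|\le2V(f)$ on $H_\om^\pm$. This proves \eqref{eq:mass}.
\end{proof}

Given also $0<K\le1$, set
\[
\CC=\{f\in\BV_0: V(f)<K\phi(f)\},\qquad \rho=2^{\gamma-1}+6\ep^\gamma/K.
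\]
The cones $\CC$ and $-\CC$ are disjoint and open in $\BV_0$. Since $V(\sgn)=0$
and $\phi(\sgn)=1$, we have $\sgn\in\CC$.

\begin{lem}\label{lem:cone}
Suppose that $\rho<1-6\ep$, and let $\om\in\Omega$ and $f\in\BV_0$.
\begin{enumerate}
\item[(a)] If $f\in\CC$, then $\phi(\LL_\om f)\ge(1-6\ep)\phi(f)$ and
$\LL_\om f\in\CC$.
\item[(b)] If $f\notin\CC\cup(-\CC)$, then $V(\LL_\om f)\le\rho V(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $K\le1$, \eqref{eq:LY} implies
$V(\LL_\om f)\le\rho\max\big(V(f),K|\phi(f)|\big)$. In case (b), the maximum is
$V(f)$. In case (a), \eqref{eq:mass} gives
\[
\phi(\LL_\om f)\ge(1-3h(\om))\phi(f)\ge(1-6\ep)\phi(f),
\]
and therefore $V(\LL_\om f)\le\rho K\phi(f)<K\phi(\LL_\om f)$.
\end{proof}

\subsection{The first exponent and the growth rate of the sign function}
\label{s:second}
In this subsection we take
\[
\gamma=1-1/\ell,\qquad K=40\ep\ell<0.28.
\]
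Then $\ep^\gamma=e\ep$. As $2^{-x}\le1-x/2$ for $0\le x\le1$,
\[
\rho=2^{-1/\ell}+\frac{6e}{40\ell}\le1-\frac{0.09}{\ell}<1-6\ep,
\]
so Lemma~\ref{lem:cone} applies.

By \eqref{eq:LY}, $V(\LL_\om f)\le\rho V(f)+\|f\|_1$ for all $f\in\BV$. Since
$L^1$ norms do not increase, $V(\LL_\om^{(n)}f)$ is bounded in $n$, and by
\eqref{eq:norm} so is $\|\LL_\om^{(n)}f\|_\BV$. On the other hand,
$\|\LL_\om^{(n)}f\|_\BV\ge|\int f\,dm|$. Thus, for every $\om$,
\begin{equation}\label{eq:top}
\chi_\om(f)\le0\ \text{ for all }f\in\BV,\qquad
\chi_\om(f)=0\ \text{ for }f\notin\BV_0.
\end{equation}

Now let $f_n=\LL_\om^{(n)}\sgn$. By Lemma~\ref{lem:cone}(a), $f_n\in\CC$ for
all $n$. Hence \eqref{eq:norm} gives
$\phi(f_n)\le\|f_n\|_\BV\le3\ep^{-1}\phi(f_n)$, and for every $\om$,
\begin{equation}\label{eq:sgn}
\chi_\om(\sgn)=\limsup_{n\to\infty}\tfrac1n\log\phi(f_n)\ge\log(1-6\ep).
\end{equation}
Because $V(f_n)<K\phi(f_n)$, inequality \eqref{eq:mass} shows that
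\[
\frac{\phi(f_{n+1})}{\phi(f_n)}=1-\theta_nh(\sigma^n\om)
\qquad\text{with }|\theta_n-1|\le2K.
\]
By \eqref{eq:h}, the logarithm of this ratio is
$-\ep\,(a+b)(\sigma^n\om)\,(1+O(\ep\ell))$. It is also at most
$-(1-2K)h(\sigma^n\om)$, where $1-2K>0$ and $\int h\,d\PP>0$. Birkhoff's
theorem, applied to $a+b$ and to $h$, now gives
\begin{equation}\label{eq:second}
\chi_\om(\sgn)=-\ep\kappa\big(1+O(\ep\ell)\big)
\quad\text{and}\quad\chi_\om(\sgn)<0\qquad\text{for a.e.\ }\om.
\end{equation}

\subsection{The remainder of the spectrum}\label{s:third}
From now on, $V$, $\CC$ and $\rho$ refer to the parameters
\[
\gamma=2\log\ell/\ell<0.6,\qquad K=1.
\]
Here $\ep^\gamma=\ell^{-2}$, so $\rho=2^{\gamma-1}+6\ell^{-2}<0.9<1-6\ep$, and
Lemma~\ref{lem:cone} applies again. Also
\begin{equation}\label{eq:rho}
\log\rho\le-\log2+\gamma\log2+12\ell^{-2}=-\log2+O(\log\ell/\ell).
\end{equation}
Since $\chi_\om(f+g)\le\max(\chi_\om(f),\chi_\om(g))$, the set
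\[
F_\om=\{f\in\BV_0:\chi_\om(f)\le\log\rho\}
\]
is a linear subspace. By \eqref{eq:sgn}, it does not contain $\sgn$.

\begin{lem}\label{lem:split}
For every $\om$, we have $\BV_0=\R\sgn\oplus F_\om$.
\end{lem}

\begin{proof}
Given $f\in\BV_0$, consider the two sets
\[
U^\pm=\{t\in\R:\LL_\om^{(n)}(f+t\sgn)\in\pm\CC\text{ for some }n\ge0\}.
\]
They are open, because $\pm\CC$ are open. They are disjoint, because $\CC$ and
$-\CC$ are disjoint and invariant. They are non-empty, because
$f+t\sgn\in\pm\CC$ when $\pm t$ is large. As $\R$ is connected, some $t$
belongs to neither set.

For this $t$, the orbit $g_n=\LL_\om^{(n)}g$ of $g=f+t\sgn$ never enters
$\CC\cup(-\CC)$. That is, $|\phi(g_n)|\le V(g_n)$ for all $n$. By
\eqref{eq:norm} and Lemma~\ref{lem:cone}(b),
\begin{equation}\label{eq:fast}
\|g_n\|_\BV\le3\ep^{-1}V(g_n)\le3\ep^{-1}\rho^n\|g\|_\BV,
\end{equation}
so $g\in F_\om$.
\end{proof}

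\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:top}, $\lambda_1^\ep(\om)=0$. By Lemma~\ref{lem:split},
$\chi_\om\le\chi_\om(\sgn)$ on $\BV_0$. Every two-dimensional subspace contains
a non-zero element of $\BV_0$, while $\chi_\om\ge\chi_\om(\sgn)$ on the
non-zero elements of the span of $\one$ and $\sgn$. Hence
$\lambda_2^\ep(\om)=\chi_\om(\sgn)$. Since $F_\om$ has codimension two in
$\BV$, every three-dimensional subspace contains a non-zero element of $F_\om$,
so $\lambda_3^\ep(\om)\le\log\rho$. The stated estimates and strict
inequalities now follow from \eqref{eq:sgn}, \eqref{eq:second} and
\eqref{eq:rho}.

Finally, $\lambda_2^\ep$ is bounded. It is measurable by \eqref{eq:sgn} and
Fubini's theorem, because
$\phi(\LL_\om^{(n)}\sgn)=\int\sgn\cdot(\one_{J^+}\circ T_\om^{(n)})\,dm$. As
$\LL_\om\sgn\in\BV_0$, we have
$\lambda_2^\ep(\om)=\chi_{\sigma\om}(\LL_\om\sgn)\le\lambda_2^\ep(\sigma\om)$.
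The two sides have the same integral, so they agree a.e. By ergodicity,
$\lambda_2^\ep$ is a.e.\ constant.
\end{proof}

\section{Relation with multiplicative ergodic theory}\label{s:met}

The proof above also gives a bound on $F_\om$ that is uniform in $f$
and~$\om$.

\begin{cor}
For every $\om$, the space $F_\om$ is closed,
$\LL_\om F_\om\subset F_{\sigma\om}$, and
$\|\LL_\om^{(n)}g\|_\BV\le3\ep^{-1}\rho^n\|g\|_\BV$ for all $g\in F_\om$ and
$n\ge0$.
\end{cor}

\begin{proof}
If the orbit of $g$ enters $\CC\cup(-\CC)$, then
$\chi_\om(g)\ge\log(1-6\ep)>\log\rho$ by Lemma~\ref{lem:cone}(a). So the orbit
of any $g\in F_\om$ avoids both cones, and \eqref{eq:fast} applies. These
bounds characterize $F_\om$ within $\BV_0$, so $F_\om$ is closed. The inclusion
follows from $\chi_{\sigma\om}(\LL_\om g)=\chi_\om(g)$.
\end{proof}

In particular, $\LL_\om^{(n)}$ is within $C(\om,\ep)\rho^n$, in operator norm,
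of an operator of rank at most two. The index of compactness of the cocycle is
therefore at most $\log\rho<\lambda_2^\ep$. Whenever a multiplicative ergodic
theorem applies on $\BV$ (see \cite{FLQ,Zaidan}), $0$ and $\lambda_2^\ep$ are
thus exceptional exponents, and the Oseledets filtration begins with
$\BV\supset\BV_0\supset F_\om$.

\end{document}
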